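\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}

\title{\bf An elementary construction of composition operators compact on $H^2$
but not on $H^\Psi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and
Rodr{\'\i}guez-Piazza proved that, whenever an Orlicz function $\Psi$ fails the
$\Delta_2$ condition, some composition operator is compact on $H^2$ without
being compact on the Hardy-Orlicz space $H^\Psi$. We give a short proof, with an
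explicit symbol, based on power series and the inequalities of Cauchy-Schwarz
and Jensen. We also recover their example in which $H^\Psi$ lies between $H^3$
and all the spaces $H^{3+\eps}$.}

\section{Introduction}

By a theorem of Shapiro and Taylor (\cite{ST}, Theorem~6.1), the compactness of
a composition operator on $H^p$ does not depend on the finite exponent $p$.
Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza found in \cite{Memoir} that
this independence breaks down for the Hardy-Orlicz spaces $H^\Psi$ when $\Psi$
grows very fast. In \cite{LLQR}, Theorem~3.1, they showed that it breaks down as
soon as $\Psi$ fails the $\Delta_2$ condition. This can happen even when
$H^{3+\eps} \subseteq H^\Psi \subseteq H^3$ for all $\eps > 0$ (\cite{LLQR},
Corollary~5.3).

Their proof goes through Carleson measures and rests on three earlier results:
MacCluer's criterion for compactness on $H^2$ (\cite{MacCluer}); a necessary
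condition of the same type on $H^\Psi$ (\cite{Memoir}); and a two-sided estimate
for the pull-back measure of the symbol (\cite{JFA}, Lemma~3.6). That symbol is
the product of a singular inner function and an outer function, and the estimate
requires control of a conjugate function. Other ``barely compact'' composition
operators were built later for the study of approximation numbers: in \cite{LQR},
following Carroll and Cowen \cite{CC}, through estimates of the hyperbolic
metric, and in \cite{QS}, through conjugate functions and Carleson measures.
The present proof needs none of these tools, and no estimate of the symbol on
the unit circle.
\medskip

The paper is arranged as follows. Section~\ref{notation} collects the
definitions. In Section~\ref{main}, we prove the theorem for an arbitrary
$\Psi \notin \Delta_2$ (Theorem~\ref{theorem}). We take for $1/(1-\phi)$ an
average of Cauchy kernels. Then the matrix of $C_\phi$ on $H^2$ has non-negative
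entries, its column sums are at most $1$, and its row sums tend to $0$. So
$C_\phi$ is compact on $H^2$ \emph{wherever the poles of the kernels lie on
$(1,\infty)$}, and we are free to place them so as to prevent compactness on
$H^\Psi$. In Section~\ref{cube}, we deduce the statement about $H^3$
(Corollary~\ref{corollary}). The results of \cite{LLQR} on Schatten classes are
not considered here.

The ingredients are known. The positivity of the matrix comes from Kaluza's
lemma (\cite{Kaluza}; see also \cite{RS}, where averages of Cauchy kernels are
discussed), and the matrix is estimated by Schur's test (\cite{Schur}); we
reprove both as we go. The test functions and the bound for point evaluations
on $H^\Psi$ come from \cite{Memoir}, and the failure of $\Delta_2$ is exploited
along a sequence $(x_n)$, as in \cite{LLQR}. Our contribution is the choice of
the symbol, for which these ingredients suffice.

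\section{Notation}\label{notation}

Let $\D$ be the open unit disk, $\T$ the unit circle and $m$ the Haar
probability measure of $\T$. The norm of $H^p$ is written $\|\,.\,\|_p$, and
$f^\ast$ is the radial limit function of $f \in H^1$.

As in \cite{LLQR}, an \emph{Orlicz function} is an increasing, strictly convex
function $\Psi \colon [0,\infty) \to [0,\infty)$ with $\Psi(0) = 0$ and
$\Psi(x)/x \to \infty$ as $x \to \infty$. We write $\Psi \in \Delta_2$ when
$\limsup_{x \to \infty} \Psi(2x)/\Psi(x) < \infty$. The space $H^\Psi$ consists
of those $f \in H^1$ for which
\[
\|f\|_\Psi = \inf \Big\{ C > 0\,;\ \int_\T \Psi(|f^\ast|/C)\,dm \leq 1 \Big\}
\]
is finite. For an analytic map $\phi \colon \D \to \D$, we put
$C_\phi f = f \circ \phi$. This operator is bounded on $H^p$ and on $H^\Psi$, by
subordination (\cite{Duren}, Theorem~1.7).

A function $g \in H^\Psi$ is the Poisson integral of $g^\ast$, and the Poisson
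kernel at $z$ is at most $2/(1-|z|)$. For $g \neq 0$, Jensen's inequality thus
gives $\Psi\big(|g(z)|/\|g\|_\Psi\big) \leq 2/(1-|z|)$, that is:
\begin{equation}\label{evaluation}
|g(z)| \leq \Psi^{-1}\Big(\frac{2}{1-|z|}\Big)\,\|g\|_\Psi\,, \qquad z \in \D.
\end{equation}

\section{Orlicz functions outside the class $\Delta_2$}\label{main}

\begin{theorem}[\cite{LLQR}, Theorem~3.1]\label{theorem}
Let $\Psi \notin \Delta_2$ be an Orlicz function. Then one can find an analytic
map $\phi \colon \D \to \D$ for which $C_\phi \colon H^2 \to H^2$ is compact and
$C_\phi \colon H^\Psi \to H^\Psi$ is not.
\end{theorem}

The symbol is supplied by the next lemma, which we prove after the theorem.

\begin{lemma}\label{lemma}
Let $(r_n)_{n \geq 1}$ be any sequence in $(0,1)$. The formula
\begin{equation}\label{symbol}
\frac{1}{1-\phi(z)} = \sum_{n=1}^\infty \frac{2^{-n}}{1 - r_n z}
\end{equation}
defines an analytic map $\phi \colon \D \to \D$ with $\phi(0) = 0$, and $C_\phi$
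is compact on $H^2$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{theorem}.} Since $\Psi \notin \Delta_2$,
there are numbers $x_n \to \infty$ with $\Psi(x_n) > 1$ and
$\Psi(2x_n) \geq 2^{n+2}\,\Psi(x_n)$. Put
\[
h_n = 1/\Psi(x_n)\,, \qquad r_n = 1 - 2^{-n-1} h_n\,,
\]
and define $\phi$ by \eqref{symbol}. By Lemma~\ref{lemma}, $C_\phi$ is compact
on $H^2$.

At $z = r_n$, all the terms of \eqref{symbol} are positive, and the $n$-th one
is $2^{-n}/(1-r_n^2) \geq 2^{-n-1}/(1-r_n) = 1/h_n$. Hence:
\begin{equation}\label{radial}
1 - h_n \leq \phi(r_n) < 1.
\end{equation}
Consider the functions
\[
q_n(z) = \frac{h_n}{1 - (1-h_n)z} \qquad \text{and} \qquad f_n = x_n\,q_n^2\,.
\]
We have $|q_n| \leq 1$ on $\overline{\D}$ and
$\|q_n\|_2^2 = h_n/(2-h_n) \leq h_n$. By the convexity of $\Psi$:
\[
\int_\T \Psi(|f_n|)\,dm \leq \Psi(x_n) \int_\T |q_n|^2\,dm \leq 1,
\]
so $\|f_n\|_\Psi \leq 1$. Moreover $|f_n(z)| \leq x_n h_n^2/(1-|z|)^2 \to 0$ for
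each $z \in \D$. In view of \eqref{evaluation}, the only possible cluster point
of $(f_n \circ \phi)$ in $H^\Psi$ is therefore $0$.

But \eqref{radial} gives
$q_n\big(\phi(r_n)\big) \geq q_n(1-h_n) = 1/(2-h_n) \geq 1/2$. Since
$2/(1-r_n) = 2^{n+2}\,\Psi(x_n) \leq \Psi(2x_n)$, we get from
\eqref{evaluation}:
\[
\frac{x_n}{4} \leq (f_n \circ \phi)(r_n) \leq 2x_n\,\|f_n \circ \phi\|_\Psi\,.
\]
Thus $\|f_n \circ \phi\|_\Psi \geq 1/8$ for all $n$. The sequence
$(C_\phi f_n)$ has no cluster point, and $C_\phi$ is not compact on
$H^\Psi$. \qed
\bigskip

\noindent{\bf Proof of Lemma~\ref{lemma}.} For $z \in \D$, the right-hand side
of \eqref{symbol} equals
\[
U(z) = \sum_{k=0}^\infty u_k z^k\,, \qquad \text{where} \quad
u_k = \sum_{n=1}^\infty 2^{-n} r_n^k > 0.
\]
We have $u_0 = 1$, and $u_k$ decreases to $0$, by dominated convergence. The
Cauchy-Schwarz inequality gives $u_k^2 \leq u_{k-1} u_{k+1}$, so the ratio
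$u_{k+1}/u_k$ is non-decreasing in $k$.
\smallskip

1) \emph{Positivity} (Kaluza's argument). Near $0$, write
$\phi = 1 - 1/U = \sum_{j \geq 1} a_j z^j$. The identity $U = 1 + \phi\,U$ reads:
\begin{equation}\label{renewal}
u_k = \sum_{j=1}^k a_j u_{k-j}\,, \qquad k \geq 1.
\end{equation}
Thus $a_1 = u_1 > 0$, and if $a_1, \ldots, a_k \geq 0$, then:
\[
a_{k+1} = u_{k+1} - \sum_{j=1}^k a_j u_{k+1-j}
\geq u_{k+1} - \frac{u_{k+1}}{u_k} \sum_{j=1}^k a_j u_{k-j} = 0.
\]
So all the $a_k$ are non-negative, and \eqref{renewal} shows that
$a_k \leq u_k \leq 1$. The series of $\phi$ therefore converges in $\D$, and
$(1-\phi)\,U = 1$ throughout $\D$. Finally,
$|\phi(z)| \leq \phi(|z|) = 1 - 1/U(|z|) < 1$.
\smallskip

2) \emph{Compactness} (Schur's test). For $j \geq 0$, write
$[\phi(z)]^j = \sum_{k \geq 0} b_{k,j}\,z^k$. The $b_{k,j}$ are non-negative,
and vanish for $j > k$. Since $\phi^j \leq 1$ on $(0,1)$, and since
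$\sum_{j \geq 0} \phi^j = U$, we have:
\[
\sum_{k} b_{k,j} \leq 1 \qquad \text{and} \qquad \sum_{j} b_{k,j} = u_k\,.
\]
Let $f = \sum_j c_j z^j \in H^2$. The Taylor coefficients of $f \circ \phi$ are
$d_k = \sum_j b_{k,j}\,c_j$, and $|d_k|^2 \leq u_k \sum_j b_{k,j}\,|c_j|^2$ by
the Cauchy-Schwarz inequality. Summing over $k \geq N$, we obtain:
\begin{equation}\label{tail}
\sum_{k \geq N} |d_k|^2 \leq u_N\,\|f\|_2^2\,.
\end{equation}
Hence $C_\phi$ is within distance $\sqrt{u_N}$ of the finite rank operator
$f \mapsto \sum_{k<N} d_k z^k$. As $u_N \to 0$, it is compact on $H^2$. \qed
\bigskip

\noindent{\bf Remark.} Equation \eqref{renewal} is the renewal equation of
probability theory: $u_k$ is the probability that a random walk started at $0$,
with steps of law $(a_j)$, visits $k$. Defining a symbol by prescribing
$1/(1-\phi)$, or equivalently $(1+\phi)/(1-\phi)$, is also a familiar device in
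the theory of Aleksandrov-Clark measures; see \cite{CM} and \cite{GGNS} for the
use of these measures in compactness questions. Neither theory is needed above.

\section{An Orlicz function close to $x^3$}\label{cube}

\begin{corollary}[\cite{LLQR}, Corollary~5.3]\label{corollary}
One can find an Orlicz function $\Psi$ and an analytic map
$\phi \colon \D \to \D$ such that:\par
1) $H^{3+\eps} \subseteq H^\Psi \subseteq H^3$ for all $\eps > 0$;\par
2) $C_\phi$ is not compact on $H^\Psi$;\par
3) $C_\phi$ is compact on $H^3$, and on $H^{3+\eps}$ for all $\eps > 0$.
\end{corollary}

The function $\Psi$ below is modelled on the one from \cite{Criterion} that is
used in \cite{LLQR}. Assertion 3) follows from Lemma~\ref{lemma} and the
Shapiro-Taylor theorem; for completeness, we derive it from \eqref{tail} by
their factorization argument.
\medskip

\noindent{\bf Proof.} With $t^+ = \max(t,0)$, let:
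\[
\Psi(x) = x^3 + \sum_{k=1}^\infty k\,(k!)^2\,(x - k!)^+ .
\]
The sum is locally finite and its terms are convex and non-decreasing, so
$\Psi$ is an Orlicz function.
\smallskip

1) For $n! \leq x \leq (n+1)!$, at most $n$ terms of the sum are non-zero, and
each is at most $n x^3$. Since $1 + n^2 \leq C_\eps (n!)^\eps$, we get
$x^3 \leq \Psi(x) \leq C_\eps\,x^{3+\eps}$ for all $x \geq 1$, which gives the
inclusions.
\smallskip

2) We have $\Psi(2 \cdot n!) \geq n\,(n!)^3$, whereas
\[
\Psi(n!) \leq (n!)^3 + n^2\,[(n-1)!]^2\,n! = 2\,(n!)^3 .
\]
So $\Psi \notin \Delta_2$, and we take the symbol $\phi$ built in the proof of
Theorem~\ref{theorem}.
\smallskip

3) Fix $2 \leq p < \infty$ and $N \geq 1$. Let $f \in H^p \setminus \{0\}$
vanish at $0$ to order at least $N$. By the Riesz factorization theorem
(\cite{Duren}, Theorem~2.5), $f = z^N B\,g^{2/p}$, where $B$ is a Blaschke
product, $g \in H^2$ has no zero, and $\|g\|_2^2 = \|f\|_p^p$. Then
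$|f|^p \leq |z^N g|^2$ on $\D$. As $\phi(0) = 0$, the function
$(z^N g) \circ \phi$ vanishes at $0$ to order at least $N$, and \eqref{tail}
yields:
\begin{equation}\label{Hp}
\|f \circ \phi\|_p^p \leq \|(z^N g) \circ \phi\|_2^2 \leq u_N\,\|f\|_p^p\,.
\end{equation}
Now let $(F_n)$ be a sequence in the unit ball of $H^p$. By Montel's theorem, we
may assume, after passing to a subsequence, that it converges locally uniformly
to some $F$, which lies in the same ball. Let $T_n$ be the Taylor polynomial of
order $N-1$ of $F_n - F$ at $0$. Then $\|T_n\|_\infty \to 0$, so \eqref{Hp},
applied to $F_n - F - T_n$, gives:
\[
\limsup_{n \to \infty} \|F_n \circ \phi - F \circ \phi\|_p \leq 2\,u_N^{1/p}.
\]
Since $N$ is arbitrary, $F_n \circ \phi \to F \circ \phi$ in $H^p$. Hence
$C_\phi$ is compact on $H^p$. \qed

\begin{thebibliography}{99}

\bibitem{CC} T. Carroll and C. C. Cowen, Compact composition operators not in
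the Schatten classes, J. Operator Theory 26 (1991), 109--120.

\bibitem{CM} J. A. Cima and A. L. Matheson, Essential norms of composition
operators and Aleksandrov measures, Pacific J. Math. 179 (1997), 59--64.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New
York (1970).

\bibitem{GGNS} E. A. Gallardo-Guti\'errez, M. J. Gonz\'alez, P. J. Nieminen and
E. Saksman, On the connected component of compact composition operators on the
Hardy space, Adv. Math. 219 (2008), 986--1001.

\bibitem{Kaluza} T. Kaluza, \"Uber die Koeffizienten reziproker Potenzreihen,
Math. Z. 28 (1928), 161--170.

\bibitem{Criterion} P. Lef\`evre, D. Li, H. Queff\'elec and
L. Rodr{\'\i}guez-Piazza, A criterion of weak compactness for operators on
subspaces of Orlicz spaces, J. Funct. Spaces Appl. 6 (2008), 277--292;
arXiv:0806.4204.

\bibitem{JFA} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza,
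Some examples of compact composition operators on $H^2$, J. Funct. Anal. 255
(2008), 3098--3124.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza,
Compact composition operators on $H^2$ and Hardy-Orlicz spaces, J. Math. Anal.
Appl. 354 (2009), 360--371; arXiv:0806.4206 (whose numbering we follow).

\bibitem{Memoir} P. Lef\`evre, D. Li, H. Queff\'elec and
L. Rodr{\'\i}guez-Piazza, Composition operators on Hardy-Orlicz spaces, Mem.
Amer. Math. Soc. 207 (2010), no.~974; arXiv:math/0610905.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, On
approximation numbers of composition operators, J. Approx. Theory 164 (2012),
431--459; arXiv:1104.4451.

\bibitem{MacCluer} B. D. MacCluer, Compact composition operators on
$H^p(B_N)$, Michigan Math. J. 32 (1985), 237--248.

\bibitem{QS} H. Queff\'elec and K. Seip, Decay rates for approximation numbers
of composition operators, J. Anal. Math. 125 (2015), 371--399; arXiv:1302.4116.

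\bibitem{RS} S. Richter and J. Sautel, Multivariable versions of a lemma of
Kaluza's, arXiv:2208.07349.

\bibitem{Schur} I. Schur, Bemerkungen zur Theorie der beschr\"ankten
Bilinearformen mit unendlich vielen Ver\"anderlichen, J. Reine Angew. Math. 140
(1911), 1--28.

\bibitem{ST} J. H. Shapiro and P. D. Taylor, Compact, nuclear, and
Hilbert-Schmidt composition operators on $H^2$, Indiana Univ. Math. J. 23
(1973), 471--496.

\end{thebibliography}

\end{document}
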